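\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\FN}[1][\Gamma]{F_{#1}^{\unlhd}(n)}
\newcommand{\FS}[1][\Gamma]{F_{#1}^{\leq}(n)}

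\begin{document}

\title{Sharp Exponents for the Residual Finiteness of Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Residual finiteness growth records the size of the finite quotients needed to detect short elements of a group. We prove that a finitely generated subgroup of $\GL_d(K)$ has normal growth at most $n^{d^2-1}$ and non-normal growth at most $n^{d-1}$ over every field $K$, removing the logarithmic factors from a theorem of Franz. More generally, we attach to each linear algebraic group two exponents which bound the growth of its finitely generated subgroups, and we show that they are optimal for every group over $\Qbar$. We also prove that every higher rank arithmetic subgroup of a simply connected simple group $G$ over a global field has normal growth exactly $n^{\dim(G)}$. This does not use the congruence subgroup property, it includes cocompact lattices, and it holds as well for lattices in $\Sp(m,1)$, $m\geq2$. The same method gives a partial converse to the upper bound.
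\end{abstract}

\maketitle

\section{Introduction}

Fix a word length $\|\cdot\|$ on a finitely generated residually finite group $\Gamma$. We write $\FN$ for the least $X$ such that each nontrivial element of length at most $n$ lies outside some normal subgroup of index at most $X$. Allowing arbitrary subgroups gives the function $\FS$. We write $f\preceq g$ when $f(n)\leq Cg(Cn)$ for a constant $C$, and $f\approx g$ when $f\preceq g\preceq f$. Up to $\approx$ the two functions do not depend on the word length. They are the normal and non-normal residual finiteness growth of $\Gamma$.

Their study began with Bou-Rabee \cite{Bou}, and Bou-Rabee and McReynolds \cite{BMext} showed that they are polynomially bounded for linear groups. Franz \cite[Theorem 1.1]{Franz} made the degree independent of the field. For $\Gamma\leq\GL_d(K)$ he obtained the bounds $(n\log n)^{d^2-1}$ and $(n\log n)^{d-1}$, and he removed the logarithms when $K$ has characteristic $0$ or is purely transcendental over a finite field. We begin by removing them in all cases.

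\begin{theorem}\label{thm:GL}
Let $K$ be any field and $d\geq 2$. Every finitely generated $\Gamma\leq\GL_d(K)$ satisfies
\[\FN\preceq n^{d^2-1}\quad\text{and}\quad\FS\preceq n^{d-1}.\]
Some such $\Gamma$ attains both bounds, unless $K$ is algebraic over a finite field.
\end{theorem}

For subgroups of an affine group scheme $G$ over $\Z$, the normal exponent in \cite[Theorem 1.3]{Franz} is $\dim(G)$. A non-normal exponent is given there for Chevalley groups, namely the least codimension $a(G)$ of a proper parabolic subgroup. The survey \cite[\S3.3]{DFP} asks for upper and lower bounds in terms of the Zariski closure. Our main upper bound uses the following two invariants.

Let $G$ be a linear algebraic group over an algebraically closed field, reduced but possibly disconnected. Let $G^\infty$ be the last term of the lower central series of $G^\circ$. Define $\nu(G)$ to be the least $b\geq0$ for which
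\[G^\infty\cap\bigcap\{H : H \text{ a closed normal subgroup of } G \text{ of codimension at most } b\}\]
is finite. Define $\mu(G)$ in the same way, omitting the word ``normal''. Thus $\mu(G)\leq\nu(G)\leq\dim(G)$. Both invariants are positive unless $G^\circ$ is nilpotent. In that case the finitely generated subgroups are virtually nilpotent, and their normal growth is a power of $\log n$ determined by Der\'e, Matthys and Vandeputte \cite{DMV}. Our $\nu$ is a relative of the Lie algebra invariant used in \cite{DM,DMV}.

\begin{theorem}\label{thm:Alg}
Let $G$ be a linear algebraic group over an algebraically closed field $K$, with $G^\circ$ not nilpotent.
\begin{enumerate}[(i)]
\item Every finitely generated $\Gamma\leq G(K)$ satisfies $\FN\preceq n^{\nu(G)}$ and $\FS\preceq n^{\mu(G)}$.
\item If $K=\Qbar$, then for each $\ep>0$ some finitely generated $\Gamma\leq G(K)$ satisfies $\FN\succeq n^{\nu(G)-\ep}$ and $\FS\succeq n^{\mu(G)-\ep}$. If the radical of $G$ is unipotent, one may take $\ep=0$.
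\end{enumerate}
\end{theorem}

The gain over $\dim(G)$ can be arbitrarily large. For instance, $(\nu,\mu)=(3,1)$ for $\SL_2^m$, and $(\nu,\mu)=(2,1)$ for the group $K^m\rtimes K^\times$ of translations and dilations. Part (ii) can fail in positive characteristic (Remark \ref{rem:charp}).

We next show that the bounds are attained by arithmetic groups. Bou-Rabee and Kaletha \cite{BK} computed the normal growth for Chevalley groups of rank at least $2$ over number fields. Franz \cite[Theorem 1.4]{Franz} treated the same groups over $\F_p[t]$, as well as non-normal growth. Both proofs need distorted unipotent elements and the congruence subgroup property. Cocompact lattices in Lie groups have no such elements, and for many of them the congruence subgroup problem is open.

Let $k$ be a global field and $\Sigma$ a finite nonempty set of places containing the archimedean ones. Let $G$ be a simply connected, absolutely almost simple $k$-group, and compute $a(G)$ over $\bar k$. We call $(G,\Sigma)$ \emph{superrigid} in the following two cases:
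\begin{enumerate}[(a)]
\item $\sum_{v\in\Sigma}\operatorname{rank}_{k_v}G\geq2$;
\item $k$ is totally real, $\Sigma$ is its set of real places, and $G(k_v)$ is $\Sp(m,1)$ with $m\geq2$ or $F_4^{(-20)}$ at one of these places and is compact at the others.
\end{enumerate}

\begin{theorem}\label{thm:Arith}
Let $(G,\Sigma)$ be superrigid and let $\Gamma\leq G(k)$ be $\Sigma$-arithmetic.
\begin{enumerate}[(i)]
\item $\FN\approx n^{\dim(G)}$.
\item Suppose that the congruence kernel is finite, and that $k$ is a number field or $G$ is $k$-isotropic. Then $\FS\approx n^{a(G)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lattice}
Let $\mathcal G$ be a nontrivial connected semisimple Lie group with trivial center and no compact factors, not locally isomorphic to any $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$. Every irreducible lattice $\Gamma\leq\mathcal G$ has $\FN\approx n^D$, where $D$ is the common dimension of the simple ideals of the complexified Lie algebra of $\mathcal G$.
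\end{corollary}

The proof of Theorem \ref{thm:Arith}(i) also yields a converse to Theorem \ref{thm:GL}. Earlier converses \cite{BMchar,KP} assume a polynomial bound for finite groups of a prescribed kind, such as simple or general linear groups. Here all finite quotients are allowed. A group is \emph{FAb} if its finite index subgroups have finite abelianization.

\begin{theorem}\label{thm:Conv}
Let $\Gamma$ be finitely generated, residually finite and FAb. Suppose that each nontrivial normal subgroup of $\Gamma$ contains a nonabelian free group. Then either $\Gamma$ embeds in a finite product of general linear groups over fields, or $\log\FN/\log n\to\infty$. The second alternative holds for the automorphism group of a free group of finite rank at least $5$.
\end{theorem}

The upper bounds come from counting all the specializations of the coefficient ring at once, by the Lang--Weil estimate. For Theorem \ref{thm:Arith}(i), superrigidity identifies the simple quotients of bounded rank, and short laws in the style of Thom \cite{Thom} and Bradford--Thom \cite{BT} dispose of the remaining quotients. This step, and hence Theorem \ref{thm:Conv}, uses the classification of finite simple groups. Our results do not improve the known bounds for free groups.

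Section 2 collects preliminaries, and Section 3 proves the upper bounds. Section 4 develops the tools for lower bounds and proves Theorem \ref{thm:Conv}. Theorem \ref{thm:Arith} is proved in Section 5, and Theorem \ref{thm:Alg}(ii) in Section 6, with one technical proposition deferred to the appendix.

\section{Preliminaries}

Positive constants $c,C$ and implied constants may depend on the groups and their generators, and may change from line to line. We use the next lemma without comment; see \cite[Lemma 2.4]{BK} or \cite[Lemma 2.1]{Franz}.

\begin{lemma}
If $\Gamma\to\Delta$ is a homomorphism with finite kernel between finitely generated residually finite groups, then $\FN\preceq\FN[\Delta]$ and $\FS\preceq\FS[\Delta]$.
\end{lemma}

\begin{lemma}\label{lem:LW}
Let $R$ be a finitely generated domain of transcendence degree $e$ over its prime ring. There are at least $q^e/2$ homomorphisms $R\to\F_q$ for every $q$ in a set $\mathcal Q$ of the following form. In characteristic $p$, it consists of all large powers of some power of $p$. In characteristic $0$, it consists of all large primes which split completely in some number field.
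\end{lemma}

\begin{proof}
Choose an irreducible component of $\operatorname{Spec}R$ over the algebraic closure of the prime field. It has dimension $e$ and is defined over a finite extension of that field. In characteristic $0$, almost all its reductions are geometrically irreducible of dimension $e$ and of bounded degree. By Lang--Weil \cite{LW} it has $q^e+O(q^{e-1/2})$ points over each of the fields in question.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $Q$ be a finite group.
\begin{enumerate}[(i)]
\item If $Q$ acts faithfully on at most $X$ points, then each composition factor of $Q$ has a proper subgroup of index at most $X$.
\item Every quotient of $Q$ of order prime to $p$ is the image of a subgroup of order prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a minimal subgroup $Q_0$ which surjects onto the given factor. The stabilizer in $Q_0$ of a point moved by $Q_0$ has proper image, of index at most $X$. For (ii), the normalizer of a Sylow $p$-subgroup surjects onto the quotient by the Frattini argument. Take a Schur--Zassenhaus complement in this normalizer.
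\end{proof}

\section{Upper Bounds}

\subsection{Specialization to small fields}

In characteristic $0$ the next lemma is implicit in \cite[\S3]{Franz}. In characteristic $p$, the argument there passes first to a ring of dimension one, which costs a factor $\log n$. We specialize directly to a finite field.

\begin{lemma}\label{lem:spec}
Let $R$ be a finitely generated domain and let $\Gamma\leq\GL_m(R)$ be finitely generated. If $\|\gamma\|\leq n$ and $a$ is a nonzero entry of $\gamma-1$, then some homomorphism $\phi:R\to\F_q$ with $q\leq Cn$ satisfies $\phi(a)\neq0$.
\end{lemma}

\begin{proof}
Let $A$ be the prime ring and $x=(x_1,\dots,x_e)$ a transcendence basis contained in $R$. Choose $0\neq g\in A[x]$ such that $R'=R[1/g]$ is free of finite rank $\delta$ over $A[x][1/g]$. The regular representation of $R'$ turns the generators of $\Gamma$ into matrices over $A[x][1/g]$. Clear denominators, multiply out $\gamma$, and take the determinant of the block corresponding to $a$. This expresses the norm of $a$ as $h/g^l$, where $0\neq h\in A[x]$ has degree at most $C_1n$. If $A=\Z$, the coefficients of $h$ are at most $\exp(C_1n)$ in absolute value, because the sum of the absolute values of the coefficients is submultiplicative. Since $a$ divides $h$ in $R'$, it is enough to find $\phi:R'\to\F_q$ with $\phi(h)\neq0$.

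Let $\mathcal Q$ be the set given by Lemma \ref{lem:LW} for $R'$. For a suitable $C$ there is $q\in\mathcal Q$ with
\[2\delta C_1n<q\leq Cn\quad\text{and}\quad h\neq0\text{ in }\F_q[x].\]
This is clear in characteristic $p$. In characteristic $0$, the Chebotarev theorem shows that the product of the primes of $\mathcal Q$ in this interval exceeds $\exp(C_1n)$ once $C$ is large, so they cannot all divide $h$.

The polynomial $h$ has at most $C_1nq^{e-1}$ zeros in $\F_q^e$. Each point of $\F_q^e$ is $\phi(x)$ for at most $\delta$ homomorphisms $\phi:R'\to\F_q$. So fewer than $q^e/2$ homomorphisms kill $h$, and Lemma \ref{lem:LW} supplies one which does not.
\end{proof}

\subsection{Closed subgroups}

Zariski closed subgroups were used for quantitative separability in \cite{LMP}. We need the exponent to equal the codimension.

\begin{proposition}\label{prop:sep}
Let $K$ be algebraically closed, $H\leq G$ a closed subgroup of codimension $b$, and $\Gamma\leq G(K)$ finitely generated. Each $\gamma\in\Gamma\setminus H$ of length at most $n$ lies outside a subgroup of $\Gamma$ of index $O(n^b)$. If $H$ is normal in $G$, this subgroup can be taken normal.
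\end{proposition}

\begin{proof}
Suppose first that $H$ is normal, and choose $\rho:G\to\GL_m$ with kernel $H$. The closure of $\rho(G)$ in the space of matrices has dimension $b$. By Noether normalization there are linear forms $\lambda_1,\dots,\lambda_b$ such that, on this closure, each coordinate satisfies a monic equation over $K[\lambda_1,\dots,\lambda_b]$. Let $R\subseteq K$ be a finitely generated ring containing the coefficients of these forms and equations, with $\rho(\Gamma)\leq\GL_m(R)$. For every $\phi:R\to\F_q$, the specialized equations have at most $Cq^b$ solutions, where $C$ is the product of their degrees. Hence $|\phi(\rho(\Gamma))|\leq Cq^b$. Now apply Lemma \ref{lem:spec} to a nonzero entry of $\rho(\gamma)-1$.

For general $H$, Chevalley's theorem gives $\rho:G\to\GL_m$ such that $H$ is the stabilizer of the line $Ke_1$. The closure of $K^\times\rho(G)e_1$ is a cone of dimension $b+1$. Normalize it as above, using $b+1$ linear forms and homogeneous equations, and choose $R$ accordingly. For every $\phi:R\to\F_q$, the specialized equations define a cone with at most $Cq^{b+1}$ points which contains $\phi(\rho(\Gamma))e_1$. The stabilizer of the line $\F_qe_1$ therefore has index at most $Cq^{b+1}/(q-1)$ in $\Gamma$. Since $\gamma\notin H$, the first column of $\rho(\gamma)$ has a nonzero off-diagonal entry. Apply Lemma \ref{lem:spec} to it.
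\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm:GL} and \ref{thm:Alg}}

\begin{proof}[Proof of Theorem \ref{thm:Alg}(i)]
Let $b=\nu(G)$ or $\mu(G)$, so that $b\geq1$. By noetherianity there are closed subgroups $H_1,\dots,H_s$ of codimension at most $b$, normal in the first case, such that $G^\infty\cap H_1\cap\dots\cap H_s$ is finite. The nontrivial elements of $\Gamma$ in this finite set are detected by one fixed finite quotient. Elements outside some $H_i$ are handled by Proposition \ref{prop:sep}. Elements outside $G^\infty$ survive in the finitely generated virtually nilpotent group $\Gamma/(\Gamma\cap G^\infty)$. Its normal growth is at most a power of $\log n$ \cite{Bou,DMV}, and so is $O(n^b)$.
\end{proof}

If $G=\GL_d$, then $G^\infty=\SL_d$. The scalars have codimension $d^2-1$, meet $\SL_d$ in a finite group, and are the intersection of the line stabilizers, which have codimension $d-1$. This gives the bounds of Theorem \ref{thm:GL}. If $G$ is almost simple, the conjugates of a proper parabolic subgroup have finite intersection, so $\mu(G)\leq a(G)$. This gives the upper bounds in Theorem \ref{thm:Arith}.

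\begin{remark}\label{rem:charp}
Let $G$ be the group of upper triangular $3\times3$ matrices with diagonal $(1,*,1)$. Every closed normal subgroup of positive dimension contains the center $Z\cong\mathbb G_a$, and $Z\leq G^\infty$, so $\nu(G)=4$. In characteristic $p$, however, a nontrivial element of $G(\F_q)$ survives modulo some subgroup of index $p$ in $Z(\F_q)$. That quotient has order less than $pq^3$. By Lemma \ref{lem:spec}, all finitely generated subgroups then have normal growth $O(n^3)$.
\end{remark}

\section{Lower Bound Preliminaries}

To prove a lower bound $n^b$, it suffices to find, for each large $X$, a nontrivial element of length $O(X^{1/b})$ lying in all subgroups (or all normal subgroups) of index at most $X$.

\subsection{Short laws}

Let $\Fr$ be the free group on $x,y$. The counting argument in the next lemma goes back to \cite{BMlcm}.

\begin{lemma}\label{lem:free}
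If $a,b\in\Fr$ are nontrivial, then $[a,zbz^{-1}]\neq1$ for some $z\in\{1,x,y\}$. A normal subgroup of $\Fr$ of index at most $I$, where $I\geq2$, contains two noncommuting elements of length $O(\log I)$.
\end{lemma}

\begin{proof}
The centralizer of $a$ is cyclic and malnormal. If it contained $b$, $xbx^{-1}$ and $yby^{-1}$, it would contain $x$ and $y$. For the second claim, two distinct elements of a ball of radius $O(\log I)$ lie in the same coset. Apply the first claim with $a=b$ equal to their quotient.
\end{proof}

The following facts are in \cite[Lemma 2.1, Proposition 3.2]{Thom} and \cite[\S2.1]{BT}. Part (i) is a form of the least common multiple construction of \cite{BMlcm}.

\begin{lemma}\label{lem:laws}
There are nontrivial words in $\Fr$ with the following properties.
\begin{enumerate}[(i)]
\item A word of length at most $16Z^3$ is a law in every group whose elements have order at most $Z$.
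\item A word of length $O((\log X)^{9/2})$ is a law in every solvable group of order at most $X$.
\item Given nontrivial $w_1,w_2$, a word of length at most $|w_1|(|w_2|+2)$ is a law in every group having a normal subgroup which satisfies $w_1$ and whose quotient satisfies $w_2$.
\end{enumerate}
\end{lemma}

Let $\mathcal S_m$ be the class of nonabelian finite simple groups which embed in $\GL_m(\overline\F_p)$ for some $p$. We need two consequences of the classification, for a nonabelian finite simple group $S$. First, $\Out(S)$ has derived length at most $3$ and order $O(\log|S|)$; see \cite[Chapters 2 and 5]{KL}. Second, for each $\eta>0$ there is $m$ such that $S\in\mathcal S_m$ whenever $S$ has an element of order at least $|S|^\eta$ \cite[Lemma 2.3]{BMchar}.

Let $Q$ be a finite group with solvable radical $R$. The socle of $Q/R$ is a direct product of nonabelian simple groups and has trivial centralizer. Given $X$ and $\ep$, we call one of these simple groups $S$ a \emph{large factor} of $Q$ if $\Aut(S)$ has an element of order greater than $X^{\ep/7}$.

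\begin{proposition}\label{prop:law}
Let $\Gamma$ be finitely generated and FAb, and let $0<\ep<1$. There are an integer $m$, a normal subgroup $\Delta$ of finite index, and for each large $X$ a nontrivial word $w$ of length at most $X^\ep$, such that the following hold for every quotient $Q$ of $\Gamma$ of order at most $X$.
\begin{enumerate}[(i)]
\item Each large factor $S$ of $Q$ belongs to $\mathcal S_m$ and is normalized by $\Delta$. Conjugation gives a surjection $\pi_S:\Delta\to\operatorname{Inn}(S)\cong S$.
\item If $a,b\in\Delta$ lie in $\ker\pi_S$ for every large factor $S$, then $w(a,b)$ is trivial in $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=X^{\ep/7}$. For large $X$, a large factor $S$ has an element of order greater than $Z/|\Out(S)|\geq X^{\ep/14}$. Hence $S\in\mathcal S_m$ with $m=m(\ep)$. Also $|S|>X^{\ep/14}$, so there are at most $14/\ep$ large factors, and $\Gamma$ permutes them. Let $\Delta_0$ be the intersection of the subgroups of $\Gamma$ of index at most $14/\ep$, and let $\Delta$ be its third derived subgroup. It has finite index because $\Gamma$ is FAb. The group $\Delta_0$ normalizes each large factor $S$, so $\Delta$ acts on $S$ by inner automorphisms. The image of $\Delta$ in $Q/R$ is normal and has index less than $|S|$ for large $X$, so it contains $S$. This proves (i).

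Let $A$ be the image of $\langle a,b\rangle$ in $Q$, and $A_1$ the kernel of its action on the set of simple factors of the socle of $Q/R$. There are $t\leq\log_2X$ such factors. By Landau's theorem a permutation of $t$ points has order $\exp(O(\sqrt{t\log t}))$, so the elements of $A/A_1$ have order at most $Z$. Since $A$ centralizes the large factors, $A_1/(A\cap R)$ embeds in the product of the groups $\Aut(S)$ over the other factors. Thus $A/A_1$ and $A_1/(A\cap R)$ both satisfy the law of Lemma \ref{lem:laws}(i), while $A\cap R$ satisfies that of Lemma \ref{lem:laws}(ii). Combining them gives a law $w$ for $A$ which depends only on $X$ and $\ep$. Its length is $O(Z^6(\log X)^{9/2})$, which is at most $X^\ep$ for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Conv}]
Suppose that $\FN\leq n^D$ for some $D\geq1$ and infinitely many $n$. Apply Proposition \ref{prop:law} with $\ep=1/(2D)$. Let $N$ be the intersection of the kernels of all surjections from $\Delta$ to groups in $\mathcal S_m$. It is normal in $\Gamma$. If $N\neq1$, fix $a,b\in N$ generating a free group of rank two. With $X=n^D$, the element $w(a,b)$ is nontrivial, has length $O(\sqrt n)$, and is trivial in all quotients of order at most $n^D$. This is a contradiction for large $n$, so $N=1$.

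Thus $\Delta$ embeds in $\GL_m$ over a product of fields, and hence over a finitely generated reduced ring. Such a ring has finitely many minimal primes, so it embeds in a finite product of fields. Inducing from $\Delta$ to $\Gamma$ gives the required embedding.

The automorphism group of a free group of rank at least $5$ is residually finite, and it is FAb because it has property (T) \cite{KNO,KKN}. The inner automorphisms have trivial centralizer, so they meet every nontrivial normal subgroup nontrivially. Such normal subgroups therefore contain nonabelian free groups, and any two of them intersect nontrivially. An embedding in a finite product of linear groups would thus be faithful on one factor, which is impossible by \cite{FP}.
\end{proof}

\subsection{Index and level}

\begin{lemma}\label{lem:level0}
Let $G\leq\GL_d$ be an algebraic group over a finite extension $L$ of $\Q_p$, and let $G(p^i)$ consist of the elements of $G(L)$ congruent to $1$ modulo $p^i$. If $i\geq2$, an open subgroup $H\leq G(p^i)$ of index at most $X$ contains $G(p^{i+j})$, where $j=\lfloor\log_pX\rfloor$.
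\end{lemma}

\begin{proof}
Let $g\in G(p^{i+j})$ and $h=\exp(p^{-j}\log g)$. The equations of $G$ vanish on the analytic curve $s\mapsto h^s$, $s\in\Z_p$, at all multiples of $p^j$, and hence identically. So $h\in G(p^i)$. The index of $H\cap\overline{\langle h\rangle}$ in $\overline{\langle h\rangle}$ is a power of $p$ not exceeding $X$. Therefore $g=h^{p^j}\in H$.
\end{proof}

In characteristic $p$ we use a duality argument, related to the use of the trace form in \cite[Lemma 4.2]{Franz}.

\begin{lemma}\label{lem:levelp}
An open subgroup $H\leq\SL_2(\F_q[[t]])$ of index at most $X$ contains the principal congruence subgroup of level $t^{4j}$, where $j$ is least with $q^j>4X^2$.
\end{lemma}

\begin{proof}
Put $O=\F_q[[t]]$ and $O'=\F_q[[t^2]]$, so $O=O'\oplus tO'$. The squares $s^2\in O'$ with $\diag(s,s^{-1})\in H$ form a subgroup of index at most $2X$ in $O'^\times$. Indeed, the squares in $O^\times$ have index $2$ if $q$ is odd, and equal $O'^\times$ if $q$ is even. Comparing Haar measures, the additive span $B$ of this subgroup has index at most $4X$ in $O'$.

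For $i\in\{0,1\}$, let $A$ be the group of $a\in O'$ with $\left(\begin{smallmatrix}1&t^ia\\0&1\end{smallmatrix}\right)\in H$. It has index at most $X$, and $BA\subseteq A$. Let $\chi$ be a character of $O'$ trivial on $A$, and let $t^{2f}O'$ be the largest ideal in its kernel. The pairing $(a,b)\mapsto\chi(ab)$ is perfect on $O'/t^{2f}O'$, and the images of $A$ and $B$ are orthogonal. Hence $(q^f/X)(q^f/4X)\leq q^f$, so $f<j$. As $\chi$ was arbitrary, $A\supseteq t^{2j}O'$.

Thus $H$ contains all upper unitriangular matrices with entry in $t^{2j}O$, and likewise all lower ones. For $a,b\in t^{2j}O$, the Gauss decomposition of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ shows that $\diag(1+ab,(1+ab)^{-1})\in H$. So $H$ contains all three Gauss factors of any matrix congruent to $1$ modulo $t^{4j}$.
\end{proof}

\section{Lower bounds for arithmetic groups}

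Let $(G,\Sigma)$ be superrigid, $\Gamma$ a $\Sigma$-arithmetic subgroup, and $D=\dim(G)$. The group $\Gamma$ is finitely generated, Zariski dense and FAb. The last property follows from the normal subgroup theorem in case (a) and from property (T) in case (b); see \cite{Mar}. By \cite{Tits}, $\Gamma$ contains a copy of $\Fr$.

Choose a ring $\cO$ of $\Sigma'$-integers, with $\Sigma'\supseteq\Sigma$ finite, over which $G$ has a semisimple model with $\Gamma\leq G(\cO)$. For a finite place $v$, write $\cO_v$ for the completed local ring, $\F_v$ for its residue field, and $q_v=|\F_v|$. There are $O(y/\log y)$ places with $q_v\leq y$. For almost all $v$ the group $G(\F_v)$ is quasisimple. Its simple quotient $S_v$ satisfies
\begin{equation}\label{eq:size}
cq_v^D\leq|S_v|\leq|G(\F_v)|\leq Cq_v^D,\qquad [S_v:H]\geq cq_v^{a(G)}\ \text{ for all } H\lneq S_v.
\end{equation}
The last bound is read off from the minimal permutation degrees in \cite[Table 4]{GMPS}, which include the twisted groups. By strong approximation \cite{PR,Pra}, any given finite index subgroup of $\Gamma$ surjects onto $G(\F_v)$ for almost all $v$.

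\subsection{Normal growth}

We use superrigidity in the following form.

\begin{theorem}[Margulis, Corlette, Gromov--Schoen]\label{thm:SR}
Let $\Delta\leq\Gamma$ have finite index, let $H$ be an adjoint simple group over an algebraically closed field $\Omega$, and let $\pi:\Delta\to H(\Omega)$ have Zariski dense image. Then $\pi=\eta\circ\sigma$ for a field embedding $\sigma:k\to\Omega$ and a homomorphism of algebraic groups $\eta:{}^\sigma G\to H$.
\end{theorem}

In case (a) this is \cite[Chapter VIII, Theorem C]{Mar}. In case (b) it follows from the usual statements over local fields, as we recall. We have $\pi(\Delta)\leq H(\ell)$ for a finitely generated field $\ell$. By density some element has an eigenvalue which is not a root of unity. So by \cite[Lemma 4.1]{Tits}, $\ell$ embeds in a local field over which $\pi(\Delta)$ is unbounded. This field is archimedean by \cite{GS} (see also \cite[\S3]{CST}), and we may take it to be $\mathbb C$. The real Zariski closure of the image is $H(\mathbb C)$ or a noncompact real form. By \cite{Cor}, $\pi$ extends continuously to the noncompact group $G(k_v)$. Since $G$ is simply connected, the extension is algebraic. It is defined over $\bar\ell\subseteq\Omega$ because it takes a dense set of $\bar\ell$-points to $\bar\ell$-points.

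\begin{lemma}\label{lem:cong}
Fix $m$ and a finite index subgroup $\Delta\leq\Gamma$. With finitely many exceptions, every $N\unlhd\Delta$ with $\Delta/N\in\mathcal S_m$ is the kernel of a surjective reduction map $\Delta\to S_v$.
\end{lemma}

\begin{proof}
Suppose $N_1,N_2,\dots$ are distinct exceptions. The orders of $S_i=\Delta/N_i$ tend to infinity. Choose $\pi_i:\Delta\to\GL_m(\Omega_i)$ with kernel $N_i$, where $\Omega_i=\overline\F_{p_i}$. Let $\Omega$ be a nonprincipal ultraproduct of the $\Omega_i$, let $\pi:\Delta\to\GL_m(\Omega)$ be the induced map, and let $V$ be the Zariski closure of its image. Statements about $i$ below hold for almost all $i$, by \L o\'s's theorem.

The equations of $V$ define closed subgroups $V_i\leq\GL_m(\Omega_i)$. These contain the images of the generators of $\Delta$, and hence contain $\pi_i(\Delta)\cong S_i$. The equations of $V^\circ$ define normal subgroups of bounded index in $V_i$, which also contain $S_i$. So $V$ is connected. It is not solvable, since the $V_i$ are not. Choose a surjection $\theta:V\to H$ onto an adjoint simple group. By Theorem \ref{thm:SR}, $\theta\pi=\eta\sigma$.

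As $\cO$ is a finitely presented ring, $\sigma|_{\cO}$ is induced by homomorphisms $\sigma_i:\cO\to\Omega_i$. The polynomials defining $\theta$ and $\eta$ give homomorphisms $\theta_i$ and $\eta_i$. The identity $\theta_i\pi_i=\eta_i\sigma_i$ holds on the generators, hence on $\Delta$. The map $\theta_i\pi_i$ is nontrivial and $S_i$ is simple, so its kernel is $N_i$. The image of $\sigma_i$ is a finite field $\F_{v_i}$, so $N_i$ contains the kernel of $\Delta\to G(\F_{v_i})$. Since $|S_i|\to\infty$, this reduction is surjective and $G(\F_{v_i})$ is quasisimple. Thus $N_i$ is the kernel of $\Delta\to S_{v_i}$, a contradiction.
\end{proof}

Substituting elements of a congruence subgroup into the word of Proposition \ref{prop:law} would now give every exponent less than $D$. To reach $D$ itself we take a commutator of two elements built at different scales.

\begin{proof}[Proof of Theorem \ref{thm:Arith}(i)]
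Put $\delta=1/(2D)$ and $\ep=\delta/D$, and take $m$, $\Delta$ and $w$ from Proposition \ref{prop:law}. Let $\Delta(Y)$ be the intersection of all $N\unlhd\Delta$ with $\Delta/N\in\mathcal S_m$ and $|\Delta/N|\leq Y$. It is normal in $\Gamma$. By Lemma \ref{lem:cong} and \eqref{eq:size},
\[[\Gamma:\Delta(Y)]\leq C\prod_{q_v\leq CY^{1/D}}|G(\F_v)|\leq\exp(CY^{1/D}).\]
By Lemma \ref{lem:free} there is a nontrivial $\gamma_1\in\Fr\cap\Delta(X)$ of length $O(X^{1/D})$. There are also noncommuting $a,b\in\Fr\cap\Delta(X^{1-\delta})$ of length $O(X^{(1-\delta)/D})$. These freely generate a free group, so $w(a,b)\neq1$, and its length is $O(X^{\ep+(1-\delta)/D})=O(X^{1/D})$. By Lemma \ref{lem:free} again, some conjugate $\gamma_2$ of $w(a,b)$ makes
\[\gamma=[\gamma_1,\gamma_2]\]
nontrivial and of length $O(X^{1/D})$. We claim that, for large $X$, the element $\gamma$ is trivial in every quotient $Q$ of order at most $X$.

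If all large factors of $Q$ have order at most $X^{1-\delta}$, then $\gamma_2$ is trivial in $Q$ by Proposition \ref{prop:law}. In particular, $\gamma_2$ is trivial in every quotient of order at most $X^{1-\delta}$.

Otherwise $Q$ has a large factor $S$ with $|S|>X^{1-\delta}$. Since $|S|^2>X$, it is normal in $Q/R$. Let $B\unlhd Q$ be the preimage of its centralizer. Then $|B|\leq X/|S|<X^\delta$, and $B$ contains the image of $\gamma_1$ because $\gamma_1\in\Delta(X)\leq\ker\pi_S$. For large $X$, Lemma \ref{lem:cong} gives $S\cong S_v$ for some $v$. By \eqref{eq:size}, every proper subgroup of $S$ then has index at least
\[cq_v\geq c'X^{(1-\delta)/D}>X^\delta.\]
The group $Q/C_Q(B)$ acts faithfully on the set $B$. By Lemma \ref{lem:finite}(i), $S$ is not one of its composition factors, so $S$ is a composition factor of $C_Q(B)$. Hence $|Q/C_Q(B)|<X^\delta$, and $\gamma_2$ is trivial in this quotient. So the images of $\gamma_1$ and $\gamma_2$ in $Q$ commute, which proves the claim.
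\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The group $\mathcal G$ embeds in a product of complex simple groups of dimension $D$, for which $\nu=D$. This gives the upper bound. By the arithmeticity theorems \cite{Mar,Cor,GS}, a finite index subgroup of $\Gamma$ is isomorphic to a group covered by Theorem \ref{thm:Arith}, with $\dim(G)=D$.
\end{proof}

\subsection{Non-normal growth}

\begin{proof}[Proof of Theorem \ref{thm:Arith}(ii)]
By strong approximation and the finiteness of the congruence kernel, we may pass to a finite index subgroup and assume that $\widehat\Gamma=\prod_{v\notin\Sigma}\Gamma_v$. Here $\Gamma_v$ is compact open in $G(k_v)$, and equals $G(\cO_v)$ for almost all $v$.

Let $H\leq\widehat\Gamma$ be open of index at most $X$, with $X$ large. Put $y=CX^{1/a(G)}$ with $C$ large. If $q_v>y$, then by \eqref{eq:size} and Lemma \ref{lem:finite}(i), $S_v$ is not a composition factor of the permutation group induced by $\Gamma_v$ on $\widehat\Gamma/H$. That group is therefore solvable. Consequently $H$ contains every topologically perfect closed subgroup of $\Gamma_v$.

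\medskip
\noindent\textbf{Case 1:} $k$ is a number field. For almost all $v$, the group $G(\F_v)$ is perfect and has no nonzero coinvariants on its Lie algebra, so $G(\cO_v)$ is topologically perfect. Hence $\Gamma_v\leq H$ for $q_v>y$. For $q_v\leq y$, apply Lemma \ref{lem:level0}, with $i$ independent of $v$. It gives a normal subgroup of $\Gamma_v$ of index at most $X^C$ which lies in $H$ and does not depend on $H$. The intersection of all such $H$ therefore has index at most $X^{O(y/\log y)}=\exp(O(y))$. By Lemma \ref{lem:free} it contains a nontrivial element of $\Fr$ of length $O(y)$.

\medskip
\noindent\textbf{Case 2:} $k$ has characteristic $p$ and $G$ is isotropic. By \cite[Th\'eor\`eme 7.2]{BoT} there is a $k$-homomorphism $\iota:\SL_2\to G$ with finite kernel. The group $\iota^{-1}(\Gamma)$ contains a finite index subgroup of the $\Sigma$-integral points of $\SL_2$. Take $\Fr$ inside this subgroup; $\iota$ is injective on it. The groups
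\[H_v=\SL_2(\cO_v)\cap\iota^{-1}(H\cap\Gamma_v)\]
have index at most $CX$ in $\SL_2(\cO_v)$. For $q_v>y$ the group $\SL_2(\cO_v)$ is perfect and maps into $\Gamma_v$, so it equals $H_v$. For $q_v\leq y$, Lemma \ref{lem:levelp} gives a principal congruence subgroup of index at most $X^C$ which lies in $H_v$ and does not depend on $H$. Thus a normal subgroup of $\Fr$ of index $\exp(O(y))$ is mapped by $\iota$ into every $H$. Apply Lemma \ref{lem:free}.
\end{proof}

We can now finish the proof of Theorem \ref{thm:GL}. A field which is not algebraic over a finite field contains $\Z[1/2]$ or $\F_p[t,t^{-1}]$. For every $d\geq2$, the group $\SL_d$ over either ring falls under case (a) and has trivial congruence kernel \cite{BMS,Serre}. By Theorem \ref{thm:Arith} it attains both bounds.

\section{Lower bounds in characteristic 0}

We now prove Theorem \ref{thm:Alg}(ii). The two exponents may be treated separately, since the group generated by an example for each is an example for both. In the \emph{normal case} put $b=\nu(G)$, and otherwise put $b=\mu(G)$. Call a closed subgroup of an algebraic group \emph{admissible} if it has codimension less than $b$ and, in the normal case, is normal.

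\subsection{A distorted element}

Write $G=U_1\rtimes L$ with $U_1$ the unipotent radical. By \cite[Lemme 5.11]{BS} we have $L=L^\circ W$ for a finite subgroup $W$. Let $T=\mathbb G_m^e$ be the connected center of $L^\circ$, and $S_1$ the simply connected cover of $[L^\circ,L^\circ]$. Put
\[P_1=U_1\rtimes S_1,\qquad G_1=P_1\rtimes(T\rtimes W).\]
The natural map $G_1\to G$ is surjective with finite kernel, and it carries $G_1^\infty$ onto $G^\infty$. Taking images and preimages shows that $G_1$ and $G$ have the same $\nu$ and $\mu$. So it suffices to find $\Gamma$ in $G_1(\Qbar)$. Note that $e=0$ if the radical of $G$ is unipotent.

\begin{lemma}\label{lem:dist}
There are a finitely generated group $\Lambda\leq P_1(\Qbar)\rtimes T(\Z[1/2])$, a nontrivial unipotent $u\in\Lambda$ lying in every admissible subgroup of $G_1$, and an integer $\kappa\geq1$, such that $u^{l^\kappa}$ has length $O(\log l)$ in $\Lambda$ for all integers $l\geq2$.
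\end{lemma}

\begin{proof}
Let $M$ be the identity component of the intersection of $G_1^\infty$ with all admissible subgroups. It is normal in $G_1$, is contained in $P_1$, and is nontrivial by the minimality of $b$.

Call $y\in\Lie P_1$ \emph{expanded} if $\Ad(\lambda(s))y=s^my$ for some cocharacter $\lambda$ of $G_1$ and some $m\geq1$. Such a $y$ is nilpotent, and $\lambda(2)\in P_1(\Qbar)\rtimes T(\Z[1/2])$. Writing $l$ in base $2^m$ shows that $\exp(ly)$ has length $O(\log l)$ in $\langle\exp y,\lambda(2)\rangle$.

We claim that some nonzero $x\in\Lie M$ lies in a Lie algebra $\mathfrak n_0$ over $\Q$ which consists of nilpotent elements and is generated by finitely many expanded vectors $y_i$. If $M\cap U_1=1$, then $M$ is semisimple and we take $x=y_1$ to be a root vector. Otherwise let $\mathfrak n$ be the subalgebra generated by the expanded vectors in $\Lie U_1$. It is $G_1$-invariant. All cocharacters act trivially on $\Lie U_1/\mathfrak n$, so
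\[G_1^\circ/\exp\mathfrak n\cong(U_1/\exp\mathfrak n)\times S_1\times T.\]
Hence $M\cap U_1\leq G_1^\infty\cap U_1\leq\exp\mathfrak n$. Scalar multiples of expanded vectors are expanded, so any nonzero $x\in\Lie(M\cap U_1)$ satisfies the claim.

Let $\kappa$ be the nilpotency class of $\mathfrak n_0$. In $\mathfrak n_0\otimes\Q[s]$, the element $s^\kappa x$ lies in the $\Q$-subalgebra generated by the $s^ay_i$ with $1\leq a\leq\kappa$. By the Mal'cev correspondence, the group of this subalgebra is generated by the subgroups $\exp(\Q s^ay_i)$. So there is an identity
\[\exp(s^\kappa x)=\prod_{h}\exp\big(f_h(s)y_{i_h}\big),\qquad f_h\in s\Q[s],\]
with finitely many factors. Choose an integer $a_0\geq1$ with $f_h(a_0\Z)\subseteq\Z$ for all $h$. Put $u=\exp(a_0^\kappa x)$, and let $\Lambda$ be generated by the $\exp y_i$ and the corresponding $\lambda_i(2)$. Substituting $s=a_0l$ proves the lemma.
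\end{proof}

Choose a number field $k$ over which $G_1$, its decomposition and the elements of $\Lambda$ are defined, and over which $S_1$ splits. The group $T\rtimes W$ is defined over $\Q$, with $T$ split and $W$ constant. Put
\[P=U\rtimes S=\operatorname{Res}_{k/\Q}(U_1\rtimes S_1),\qquad G_2=P\rtimes(T\rtimes W),\]
and fix a $\Q$-embedding $G_2\leq\GL_d$. Then $\Lambda\leq G_2(\Q)\leq G_1(k)$. Over $\Qbar$ we have $P=\prod_\sigma{}^\sigma P_1$. An admissible subgroup of $G_2$ meets each ${}^\sigma G_1={}^\sigma P_1\rtimes(T\rtimes W)$ in an admissible subgroup, so it contains each component $\sigma(u)$ of $u$. Hence $u\in P(\Q)$ lies in every admissible subgroup of $G_2$.

The next proposition transfers this property to finite rings. It is proved in the appendix. Write $\tau:G_2^\circ(\Z/p^j)\to T(\F_p)$ for the natural map, which is defined for large $p$.

\begin{proposition}\label{prop:local}
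Fix $j\geq1$. There is $c>0$ such that the following holds for all large primes $p$. Let $H_0\unlhd H_1\leq G_2^\circ(\Z/p^j)$, with $H_0\leq P(\Z/p^j)$ and $u\notin H_0$. Let $Y$ be a divisor of $p-1$ which annihilates $\tau(H_1)$. In the normal case, assume also that $[H_1,P(\Z/p^j)]\leq H_0$ and that $T(\Z[1/2])\rtimes W$ normalizes $H_0$. Then
\begin{equation}\label{eq:local}
[P(\Z/p^j):H_0]\cdot\frac{Y^e}{|\tau(H_1)|}\geq cY^b.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:Alg}(ii)}

Fix $r\geq1$. Let $N$ be a sufficiently divisible even integer with at least $r$ distinct prime factors, and put
\[\Gamma_L=\big(S_1(\cO_k[1/N])\times T(\Z[1/N])\big)\rtimes W.\]
Let $\Gamma$ be generated by $\Gamma_L$ and a finite subset of $U(\Q)$ which generates a Zariski dense subgroup of $U$. We choose $N$ and this subset so that $\Lambda\leq\Gamma$. Then $\Gamma$ is finitely generated, and $\Gamma=\Gamma_U\rtimes\Gamma_L$ with $\Gamma_U=\Gamma\cap U$.

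We first describe the profinite completion. The group $\Gamma_U$ is nilpotent of finite rank, Zariski dense in $U$, and has only finitely many primes in its denominators. So $\widehat{\Gamma}_U=\prod_\ell U_\ell$, where $U_\ell$ is a finitely generated pro-$\ell$ group, equal to $U(\Z_\ell)$ for almost all $\ell$. Moreover $\widehat\Gamma=\widehat\Gamma_U\rtimes\widehat\Gamma_L$. Since $S_1$ is split and simply connected and $N>1$, the congruence kernel of $S_1(\cO_k[1/N])$ is trivial \cite{BMS,Mat,Serre}. Its completion is therefore $\prod_{p\nmid N}S(\Z_p)$.

For large $p$, the factor $S(\Z_p)$ acts trivially on every $U_\ell$ with $\ell\neq p$. For almost all $\ell$ this holds because the action factors through $G_2(\Z_\ell)$. For the finitely many other $\ell$, it holds because $\Aut(U_\ell)$ is virtually pro-$\ell$, while $S(\Z_p)$ is generated by pro-$p$ subgroups. Thus the closure of $\Gamma\cap P$ has the form $J\times\prod_{p\geq p_1}P(\Z_p)$, where only finitely many primes divide the order of $J$. For large $p$ we conclude the following. The group $P(\Z_p)$ is normal in $\widehat\Gamma$, and the natural map $\widehat\Gamma\to G_2(\Z_p)$ restricts to the identity on it. The Sylow $p$-subgroup of $\overline{\langle u\rangle}$ is generated by the component $u\in P(\Z_p)$.

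Let $Y_p$ be the order of the image of $\Z[1/N]^\times$ in $\F_p^\times$ if $e>0$, and let $Y_p=p-1$ if $e=0$. Let $H\leq\widehat\Gamma$ be open of index at most $X$, and normal in the normal case. Let $m\leq X$ be the least positive integer with $u^m\in H$. We claim that there are $c$ and $p_0$, independent of $H$ and $X$, such that
\begin{equation}\label{eq:bad}
p\mid m\ \text{ and }\ p\geq p_0\quad\Longrightarrow\quad X\geq cY_p^b.
\end{equation}
We may assume $X<p^b$. By Lemma \ref{lem:level0}, $H\cap P(\Z_p)$ is the preimage of a subgroup $H_0\leq P(\Z/p^j)$, where $j=b+2$. Since $p\mid m$, we have $u\notin H_0$. Let $\widehat\Gamma^\circ$ be the kernel of $\widehat\Gamma\to W$, and $H_1$ the image of $H\cap\widehat\Gamma^\circ$ in $G_2^\circ(\Z/p^j)$. The image of $\widehat\Gamma^\circ$ in $T(\F_p)$ is the $Y_p$-torsion subgroup, and $P(\Z_p)$ lies in the kernel of this map. Therefore
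\[X\geq[\widehat\Gamma^\circ:H\cap\widehat\Gamma^\circ]\geq[P(\Z/p^j):H_0]\cdot Y_p^e/|\tau(H_1)|.\]
The hypotheses of Proposition \ref{prop:local} hold, and \eqref{eq:bad} follows.

Put $Y=(X/c)^{1/b}$, and let $\mathcal B$ be the set of primes with $p<p_0$ or $Y_p\leq Y$. If $e=0$, then $|\mathcal B|=O(Y/\log Y)$. If $e>0$, then $|\mathcal B|=O(Y^{1+1/r})$, by the following standard count (compare \cite{GM}). Let $\ell_1,\dots,\ell_r$ be distinct primes dividing $N$. If $Y_p\leq Y$, two of the integers $\prod\ell_i^{a_i}$ with $0\leq a_i\leq Y^{1/r}$ are congruent modulo $p$. So $p$ divides the numerator of one of the $O(Y)$ nonzero numbers $\prod\ell_i^{a_i}-1$ with $|a_i|\leq Y^{1/r}$. Each of these numerators has $O(Y^{1/r})$ prime factors.

By \eqref{eq:bad}, $m$ divides
\[l=\prod_{p\in\mathcal B}p^{\lfloor\log_pX\rfloor}.\]
So the nontrivial element $u^{l^\kappa}$ lies in every such $H$. By Lemma \ref{lem:dist} its length is $O(|\mathcal B|\log X)$. If $e=0$ this is $O(X^{1/b})$, which gives the lower bound $n^b$. If $e>0$ it is $O(X^{(1+2/r)/b})$, which gives $n^{b-\ep}$ once $r$ is large. \qed

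\appendix
\section{Proof of Proposition \ref{prop:local}}

We attach an algebraic group to $H_0$ by means of one-parameter subgroups, following Nori \cite{Nori} and Hrushovski--Pillay \cite{HP}. To work modulo $p^j$ we pass to a truncated polynomial ring, as is done through the Ax--Kochen principle in \cite{DMV}.

Suppose the proposition fails. Then there is a sequence of primes $p\to\infty$, with data $H_0,H_1,Y$, along which the left side of \eqref{eq:local} is $o(Y^b)$. We will produce an admissible subgroup of $G_2$ which does not contain $u$.

\medskip
\noindent\textbf{Step 1: finite groups.} By Lemma \ref{lem:finite}(ii), choose $A\leq H_1$ of order prime to $p$ with $\tau(A)=\tau(H_1)$. The $p$-elements of $H_0A$ all lie in $H_0$; let $H^+$ be the group they generate. By the same lemma, $H_0A=H^+A'$ with $|A'|$ prime to $p$. The group $A'$ embeds in $\GL_d(\F_p)$. Jordan's theorem holds for linear groups of order prime to the characteristic, so $A'$ has an abelian subgroup $B$ of bounded index. Therefore
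\begin{equation}\label{eq:bdd}
[H_0:H_0\cap H^+B]=O(1),\qquad[\tau(H_1):\tau(B)]=O(1).
\end{equation}

Fix a nonprincipal ultrafilter on the sequence, and denote ultraproducts by a star. Let $\F$ and $\mathcal R$ be the ultraproducts of the $\F_p$ and of the $\Z/p^j$. Then $\mathcal R$ is a local $\Q$-algebra with residue field $\F$, whose maximal ideal is generated by the class $t$ of $p$. Choosing a coefficient field identifies $\mathcal R$ with $\F[t]/(t^j)$.

For a linear algebraic $\Q$-group $V$, let $JV$ be the Weil restriction of $V_{\mathcal R}$ to $\F$, so that $JV(\F)=V(\mathcal R)$. Reduction modulo $t$ is a surjection $\rho:JV\to V$, split by the constants. Its kernel is unipotent, with $j-1$ congruence layers isomorphic to $\Lie V$. Put
\[\mathbf G=JP\rtimes(T\rtimes W),\qquad\text{so that}\quad G_2\leq\mathbf G\leq JG_2.\]
An element of $G_2(\Q)$, viewed as a constant, agrees with the sequence of its reductions.

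\medskip
\noindent\textbf{Step 2: the unipotent part.} Let $\mathcal U$ be the ultraproduct of the sets of $p$-elements of $H_0$. Each $h\in\mathcal U$ satisfies $(h-1)^{dj}=0$. For $s\in\F\subseteq\mathcal R$, the element
\[h^s=\sum_{i<dj}\binom si(h-1)^i\]
is represented by a sequence of integer powers, so it lies in $\mathcal U$. Let $E\leq JP$ be the connected $\F$-group generated by all these one-parameter subgroups. We claim that $(H^+)^*$ is a subgroup of finite index in $E(\F)$.

Put $l=\dim E$. Adding one factor at a time so as to raise the dimension of the image, choose $h_1,\dots,h_l\in\mathcal U$ such that $f(s_1,\dots,s_l)=h_1^{s_1}\cdots h_l^{s_l}$ is dominant onto $E$. It is then generically finite. Put $\Theta=f(\F^l)$. The equations of $E$ and $f$ over $\F$ define groups $E_p$ and maps $f_p$ over $\F_p$, of bounded degree, with
\[|E_p(\F_p)|=O(p^l),\qquad|f_p(\F_p^l)|\geq cp^l.\]
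So the number of pairwise disjoint left translates of $\Theta$ in $E(\F)$ is bounded. For any subgroup $E_0\leq E(\F)$, a maximal disjoint family $g_i\Theta$ with $g_i\in E_0$ gives a finite cover $E_0\subseteq\bigcup g_i\Theta\Theta^{-1}$.

Taking $E_0=E(\F)$ shows that $\langle\mathcal U\rangle$ has finite index. Taking $E_0=\langle\mathcal U\rangle$ shows that $\langle\mathcal U\rangle=\mathcal U^i=\mathcal U^{i+1}$ for some $i$. By \L o\'s's theorem, $\langle\mathcal U\rangle=(H^+)^*$, which proves the claim.

It follows that $u\notin E$. Otherwise the divisible group $u^{\Q}$ would lie in the finite index subgroup $(H^+)^*\leq H_0^*$.

\medskip
\noindent\textbf{Step 3: the semisimple part.} The Zariski closure of $B^*$ in $JG_2^\circ$ is commutative and normalizes $E$. Let $D$ be its subgroup of semisimple elements. The semisimple elements of $JT$ lie in $T$, so $D\leq\mathbf G$. Put $V=ED$. As $V/E$ is diagonalizable, every unipotent element of $V$ lies in $E$, so $u\notin V$. The elements of $\rho(B^*)$ are semisimple because $|B|$ is prime to $p$. Hence $\rho(B^*)\subseteq\rho(D)$.

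Let $d_1$ be the dimension of the image of $V$ in $T$, and put $d_2=\dim(\rho(V)\cap P)$ and $d_3=\dim(E\cap\ker\rho)$. Then $d_1+d_2+d_3\leq\dim V$. The following three estimates hold for almost all $p$.
\begin{enumerate}[(1)]
\item The image of $V$ in $T$ is defined by fixed monomial equations, and these hold on $\tau(B)$. They have $O(Y^{d_1})$ solutions of order dividing $Y$. By \eqref{eq:bdd}, $|\tau(H_1)|=O(Y^{d_1})$.
\item The reduction of $(H_0\cap H^+B)^*$ lies in $\rho(V)\cap P$. By \eqref{eq:bdd}, the image of $H_0$ in $P(\F_p)$ has order $O(p^{d_2})$.
\item For $1\leq i<j$, the residues modulo $p$ of the matrices $y$ with $1+p^iy\in H_0$ form an $\F_p$-vector space. Its ultraproduct is an $\F$-space of the same dimension. This space lies in the $i$th layer of $E\cap\ker\rho$, since the elements $1+p^iy$ are $p$-elements. So the kernel of $H_0\to P(\F_p)$ has order at most $p^{d_3}$.
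\end{enumerate}
Since $P$ is connected, $|P(\Z/p^j)|\geq cp^{j\dim P}$. The left side of \eqref{eq:local} is therefore at least
\[c\,p^{j\dim P-d_2-d_3}\,Y^{e-d_1}\geq c\,Y^{\dim\mathbf G-\dim V}.\]
It was assumed to be $o(Y^b)$, so $V$ has codimension less than $b$ in $\mathbf G$.

\medskip
\noindent\textbf{Step 4: the normal case.} Here $E$ is normalized by $JP(\F)$ and by $T(\Z[1/2])\rtimes W$. These generate a Zariski dense subgroup of $\mathbf G$, so $E\unlhd\mathbf G$.

Both $H^+$ and $H_0$ are normal in $P(\Z/p^j)$, and $|H_0/H^+|$ is prime to $p$. For large $p$, the only composition factors of $P(\Z/p^j)$ of order prime to $p$ come from the center of $S(\F_p)$. Hence $[H_0:H^+]$ is bounded, and $H_0^*$ has finite image in $JP/E$. For $\beta\in B^*$, the morphism $JP\to JP/E$ given by $g\mapsto[\beta,g]$ thus takes finitely many values on the dense set $JP(\F)$. As $JP$ is connected, it is trivial. So $B^*$, and with it $D$, centralizes $JP/E$.

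Let $C_0$ be the identity component of the centralizer of $JP/E$ in $\mathbf G/E$. Since $T$ is commutative, $[C_0,C_0]\leq JP/E$, so $C_0$ is nilpotent. Its unique maximal torus $Z/E$ is normal in $\mathbf G/E$ and contains $V^\circ/E$. Thus $Z$ is normal of codimension less than $b$ in $\mathbf G$, and $u\notin Z$. In the normal case we replace $V$ by $Z$.

\medskip
In both cases $V\cap G_2$ is an admissible subgroup of $G_2$ over $\overline\F$ which does not contain $u$. The existence of such a subgroup, with equations of given number and degree, is a first order statement over $\Q$. By the Lefschetz principle there is one over $\Qbar$. This contradicts the choice of $u$. \qed

\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \textit{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

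\bibitem{BS} A. Borel and J.-P. Serre, \textit{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem{BoT} A. Borel and J. Tits, \textit{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Bou} K. Bou-Rabee, \textit{Quantifying residual finiteness}, J. Algebra \textbf{323} (2010), 729--737.

\bibitem{BK} K. Bou-Rabee and T. Kaletha, \textit{Quantifying residual finiteness of arithmetic groups}, Compos. Math. \textbf{148} (2012), 907--920.

\bibitem{BMlcm} K. Bou-Rabee and D. B. McReynolds, \textit{Asymptotic growth and least common multiples in groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1059--1068.

\bibitem{BMext} K. Bou-Rabee and D. B. McReynolds, \textit{Extremal behavior of divisibility functions}, Geom. Dedicata \textbf{175} (2015), 407--415.

\bibitem{BMchar} K. Bou-Rabee and D. B. McReynolds, \textit{Characterizing linear groups in terms of growth properties}, arXiv:1403.0983.

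\bibitem{BT} H. Bradford and A. Thom, \textit{Short laws for finite groups and residual finiteness growth}, arXiv:1701.08121.

\bibitem{CST} R. Canary, M. Stover and K. Tsouvalas, \textit{New nonlinear hyperbolic groups}, arXiv:1806.02544.

\bibitem{Cor} K. Corlette, \textit{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. \textbf{135} (1992), 165--182.

\bibitem{DFP} J. Der\'e, M. Ferov and M. Pengitore, \textit{Survey on effective separability}, arXiv:2201.13327.

\bibitem{DM} J. Der\'e and J. Matthys, \textit{Residual finiteness growth in minimax groups}, arXiv:2510.21387.

\bibitem{DMV} J. Der\'e, J. Matthys and L. Vandeputte, \textit{Residual finiteness growth in virtually nilpotent groups}, arXiv:2512.16585.

\bibitem{FP} E. Formanek and C. Procesi, \textit{The automorphism group of a free group is not linear}, J. Algebra \textbf{149} (1992), 494--499.

\bibitem{Franz} D. Franz, \textit{Quantifying residual finiteness of linear groups}, arXiv:1602.04842.

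\bibitem{GS} M. Gromov and R. Schoen, \textit{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem{GMPS} S. Guest, J. Morris, C. Praeger and P. Spiga, \textit{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694.

\bibitem{GM} R. Gupta and M. R. Murty, \textit{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{HP} E. Hrushovski and A. Pillay, \textit{Definable subgroups of algebraic groups over finite fields}, J. Reine Angew. Math. \textbf{462} (1995), 69--91.

\bibitem{KKN} M. Kaluba, D. Kielak and P. Nowak, \textit{On property (T) for $\Aut(F_n)$ and $\SL_n(\Z)$}, Ann. of Math. \textbf{193} (2021), 539--562.

\bibitem{KNO} M. Kaluba, P. Nowak and N. Ozawa, \textit{$\Aut(F_5)$ has property (T)}, Math. Ann. \textbf{375} (2019), 1169--1191.

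\bibitem{KL} P. Kleidman and M. Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{KP} T. Koberda and M. Pengitore, \textit{Linearity criteria for automorphism groups of malabelian groups}, arXiv:2510.14571.

\bibitem{LW} S. Lang and A. Weil, \textit{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{LMP} L. Louder, D. B. McReynolds and P. Patel, \textit{Zariski closures and subgroup separability}, arXiv:1510.04144.

\bibitem{Mar} G. A. Margulis, \textit{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{Mat} H. Matsumoto, \textit{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. \textbf{2} (1969), 1--62.

\bibitem{Nori} M. V. Nori, \textit{On subgroups of $GL_n(\F_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

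\bibitem{PR} V. Platonov and A. Rapinchuk, \textit{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Pra} G. Prasad, \textit{Strong approximation for semi-simple groups over function fields}, Ann. of Math. \textbf{105} (1977), 553--572.

\bibitem{Serre} J.-P. Serre, \textit{Le probl\`eme des groupes de congruence pour $SL_2$}, Ann. of Math. \textbf{92} (1970), 489--527.

\bibitem{Thom} A. Thom, \textit{About the length of laws for finite groups}, arXiv:1508.07730.

\bibitem{Tits} J. Tits, \textit{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}
\end{document}
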